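\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Ramsey Problems for Unions of Many Comparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega_r(s,n)$ be the smallest clique number of an $n$-vertex graph which is a union of $r$
comparability graphs and has no independent set of size $s$. Kor\'andi and Tomon raised the problem
of estimating this function. We determine its exponent up to an absolute constant factor whenever
$r\ge s^2\log s$: for large $n$,
\[ n^{1/(s-1)}-1\le \omega_r(s,n)\le n^{C/s}. \]
The construction overlays random copies of a cover graph, each confined to its own lexicographic
order. We also improve the upper bound in the diagonal problem of Dumitrescu and T\'oth for
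$3\le r\le 54$. For example, there are unions of three comparability graphs with no clique or
independent set larger than $O(n^{3/10}\log n)$.
\end{abstract}

\section{Introduction}

The comparability graph of a partial order joins two elements when they are comparable. Call a graph
an \emph{$r$-union} if it is the union of $r$ comparability graphs on one vertex set. Comparability
graphs are perfect, so an $n$-vertex $r$-union $G$ has chromatic number at most $\omega(G)^r$. Hence
\begin{equation}\label{eq:basic}
  n\le \alpha(G)\,\omega(G)^r .
\end{equation}
Larman, Matou\v{s}ek, Pach, and T\"or\H{o}csik~\cite{lmpt} used this with $r=4$ to find $n^{1/5}$
pairwise disjoint or pairwise intersecting members in any family of $n$ convex sets in the plane.
Cames van Batenburg et al.~\cite{chrom} recently proved that the bound $\omega(G)^r$ on the chromatic
number is attained for every $r$. Much less is known about \eqref{eq:basic} when the independence
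number is small.

Dumitrescu and T\'oth~\cite{dt} introduced the function $f_r(n)$, the minimum of
$\max\{\alpha(G),\omega(G)\}$ over all $n$-vertex $r$-unions. By \eqref{eq:basic} it is at least
$n^{1/(r+1)}$, and they proved that it is at most $n^{(1+\log_2r)/r}$. Kor\'andi and Tomon~\cite{kt}
showed that $f_2(n)=n^{1/3+o(1)}$, and remarked that their construction did not seem to extend to
three or more orders.

The same paper raises the off-diagonal problem for two or more orders. For $s\ge3$, let
$\omega_r(s,n)$ be the minimum of $\omega(G)$ over all $n$-vertex $r$-unions with $\alpha(G)<s$.
Inequality \eqref{eq:basic} and the Erd\H{o}s--Szekeres bound~\cite{es} give
\begin{equation}\label{eq:lower}
  \omega_r(s,n)\ge\max\left\{(n/s)^{1/r},\ n^{1/(s-1)}-1\right\}.
\end{equation}
For arbitrary graphs the exponent $1/(s-1)$ is correct, by a theorem of Brada\v{c}~\cite{bradac}. For
unions of two comparability graphs, Kor\'andi and Tomon conjectured that
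$\omega_2(3,n)=n^{1-o(1)}$. They observed that $\omega_2(3,n)=o(n)$, by applying an argument of Chen,
Pach, Szegedy, and Tardos~\cite{cpst} to the cover graph of a random two-dimensional order.
Tomon~\cite{tomon1} has since given a new construction of such cover graphs. We know of no earlier
upper bound on $\omega_r(s,n)$ whose exponent tends to zero as $r$ and $s$ grow.

Throughout, $r$ and $s$ are fixed and $n$ is large. Logarithms without a subscript are natural.

\section{Results}

Our main theorem shows that the exponent of $\omega_r(s,n)$ tends to zero at a polynomial rate.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $r\ge2$ and $s\ge3$, and all sufficiently large $n$,
\[ \omega_r(s,n)\le n^{\frac{2}{s-1}+C\sqrt{\frac{\log r}{r}}}. \]
\end{thm}

If $r\ge s^2\log s$ then $(\log r)/r\le 3/s^2$. In this range Theorem~\ref{thm:main} matches
\eqref{eq:lower} up to a constant factor in the exponent.

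\begin{cor}\label{cor:tight}
There is an absolute constant $C$ such that if $s\ge 3$ and $r\ge s^2\log s$, then
$n^{1/(s-1)}-1\le\omega_r(s,n)\le n^{C/s}$ for all sufficiently large $n$.
\end{cor}

So, up to this constant factor, unions of $s^2\log s$ comparability graphs with no independent set of
size $s$ can have cliques as small as arbitrary graphs can. By \eqref{eq:lower}, at least $s/C$
comparability graphs are needed for this.

Theorem~\ref{thm:main} follows from a statement which does not mention $s$. It provides a graph with
small independence number from which edges can be deleted at will.

\begin{thm}\label{thm:flex}
There is an absolute constant $C$ such that for every $r\ge2$ and all sufficiently large $n$ there is
an $n$-vertex graph $H$ with the following properties:
\begin{itemize}
\item $\alpha(H)\le n^{C\sqrt{(\log r)/r}}$,
\item the complement of every spanning subgraph of $H$ is an $r$-union.
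\end{itemize}
\end{thm}

To build $H$ we use the idea of Alon and R\"odl~\cite{ar} that a union of independent random copies of
one graph can have far smaller independent sets than a single copy. A plain overlay is too expensive
here. The complement of a union is an intersection, and the obvious way to cover it uses exponentially
many orders. We therefore allow each copy to act only on its own share of the pairs. The shares are
disjoint, and each is the comparability graph of a lexicographic order, as in the construction of
Dumitrescu and T\'oth~\cite{dt}. The number of orders is then linear in the number of copies.

The graph that we copy is the following. Given real functions $f_1,f_2,f_3$ on a set, write $x\prec y$
if $f_i(x)<f_i(y)$ for $i=1,2,3$.

\begin{thm}\label{thm:cover}
There is a constant $\gamma>0$ such that for every $\ell\ge1$ there are a graph $R$ and real functions
$f_1,f_2,f_3$ on $V(R)$ with the following properties:
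\begin{itemize}
\item $R$ has $6^\ell$ vertices and $\alpha(R)\le e^{-\gamma\ell}6^\ell$,
\item every edge of $R$ can be written as $xy$, where $x\prec y$ and no $z$ satisfies $x\prec z\prec y$.
\end{itemize}
\end{thm}

Cover graphs with polynomially large chromatic number were first found by Suk and Tomon~\cite{st}, and
related geometric constructions appear in~\cite{cpst,tomon1,tomon2}. We need the order to have bounded
dimension, and we give a short self-contained proof.

Our second result concerns the diagonal problem.

\begin{thm}\label{thm:diag}
Fix $r\ge2$.
\begin{enumerate}
\item[(i)] $f_r(n)=O\big(n^{r/(4r-2)}\log n\big)$.
\item[(ii)] If $d\ge1$ is an integer and $r\ge d(d+1)$, then $f_r(n)=O\big(n^{1/(d+2)}\log n\big)$.
\end{enumerate}
\end{thm}

For $3\le r\le54$ this is smaller than both earlier exponents, $1/3$ and $(1+\log_2r)/r$.
Table~\ref{tab} lists some values.

\begin{table}[ht]
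\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$r$ & 3 & 4 & 5 & 6 & 12 & 20 & 42\\ \hline
lower bound \eqref{eq:basic} & $1/4$ & $1/5$ & $1/6$ & $1/7$ & $1/13$ & $1/21$ & $1/43$\\ \hline
upper bound in \cite{dt,kt} & $1/3$ & $1/3$ & $1/3$ & $1/3$ & $1/3$ & $0.267$ & $0.153$\\ \hline
Theorem~\ref{thm:diag} & $3/10$ & $2/7$ & $5/18$ & $1/4$ & $1/5$ & $1/6$ & $1/8$\\ \hline
\end{tabular}
\end{center}
\caption{Bounds on the exponent of $f_r(n)$.}\label{tab}
\end{table}

Theorem~\ref{thm:diag} comes from a graph defined by polynomials of low degree and a random coloring.

\begin{thm}\label{thm:poly}
Fix integers $1\le d<r$. Let $a>r$ be a prime and let $q=\lfloor a^{r/d-1}\rfloor$. There is a graph
$\Gamma$ with the following properties:
\begin{itemize}
\item $\Gamma$ is an $r$-union on $q^{d+1}a^d$ vertices,
\item $\omega(\Gamma)\le(ra)^d$ and $\alpha(\Gamma)=O(q\log a)$,
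\item if $d=1$, then the complement of $\Gamma$ is also an $r$-union.
\end{itemize}
\end{thm}

These results do not close either problem completely. We do not determine the exponent of
$\omega_r(s,n)$ when $r$ is much smaller than $s^2\log s$, or the exponent of $f_r(n)$ for any $r\ge3$.
The remaining gaps are described in Section~\ref{sec:open}.

\section{The functions $\omega_r(s,n)$ and $f_r(n)$}

Section~\ref{sec:delete} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:flex}, which is proved in
Sections~\ref{sec:lex} and~\ref{sec:overlay}. Theorem~\ref{thm:diag} is proved in
Section~\ref{sec:diag}. We assume Theorems~\ref{thm:cover} and~\ref{thm:poly} until
Section~\ref{sec:constr}. Note that an induced subgraph of an $r$-union is an $r$-union, and that an
$r$-union is also an $(r+1)$-union.

\subsection{Deleting edges}\label{sec:delete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
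Let $H$ be the graph from Theorem~\ref{thm:flex} and let $\alpha=\alpha(H)$. Form $F$ by keeping each
edge of $H$ independently with probability $p=n^{-2/(s-1)}$. The expected number of copies of $K_s$ in
$F$ is at most $\binom ns p^{\binom s2}\le1/s!\le1/6$.

Let $t=\lceil 8\alpha p^{-1}\log n\rceil$. By Tur\'an's theorem, every set of $t$ vertices spans at least
$t^2/(2\alpha)-t/2\ge t^2/(4\alpha)$ edges of $H$. The probability that some such set is independent in
$F$ is therefore at most
\[ n^t\exp\left(-\frac{pt^2}{4\alpha}\right)\le n^{-t}. \]
So some choice of $F$ is $K_s$-free and has $\alpha(F)<t$. Its complement is an $r$-union with no
independent set of size $s$ and no clique of size $t$. For large $n$, the factor $O(\log n)$ in $t$ is
absorbed by increasing $C$.
\end{proof}

\subsection{Lexicographic orders}\label{sec:lex}

Let $\Sigma$ be a finite alphabet and let $B$ be a bipartite graph with a fixed bipartition
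$\Sigma=\Sigma^0\cup\Sigma^1$. For distinct words $x,y\in\Sigma^T$, let $\tau$ be the first position in
which they differ. Write $x<_By$ if $x_\tau\in\Sigma^0$, $y_\tau\in\Sigma^1$, and $x_\tau y_\tau\in E(B)$.

This is a partial order. Indeed, suppose that $x<_By$ is decided at position $\tau$ and $y<_Bz$ at
position $\tau'$. Then $\tau\neq\tau'$, since $y_\tau$ lies in only one part. The earlier of the two
positions then shows that $x<_Bz$.

We need many edge-disjoint bipartite graphs on one alphabet, such that every moderately large set of
letters is far from independent in at least half of them. Put $\lambda=20/17$.

\begin{lemma}\label{lem:masks}
Let $m$ be sufficiently large, let $b\le m/20$, and put $\Sigma=\{0,1\}^b$ and $M=100m^2$. There are
edge-disjoint bipartite graphs $B_1,\dots,B_m$ on $\Sigma$ such that for every $Q\subseteq\Sigma$ of size
$M$, at least $m/2$ indices $j$ satisfy $\alpha(B_j[Q])\le M/\lambda$.
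\end{lemma}

\begin{proof}
For each $j\in[m]$ choose a uniformly random bipartition of $\Sigma$, and give each pair of letters a
uniformly random color from $[m]$. All choices are independent. Let $B_j$ consist of the pairs of color
$j$ which cross the $j$th bipartition.

Call $j$ \emph{balanced} for $Q$ if both parts of the $j$th bipartition contain at least $M/4$ letters of
$Q$. By Hoeffding's inequality this fails with probability at most $2e^{-M/8}$. The probability that
some $Q$ has fewer than $m/2$ balanced indices is thus at most
\[ 2^{bM}\,2^m\left(2e^{-M/8}\right)^{m/2}\le4^m\exp\left(\frac{mM\log2}{20}-\frac{mM}{16}\right)=o(1). \]
The probability that some color is missing between some two disjoint sets of size $M/10$ is at most
\[ m\,2^{bM/5}\,e^{-M^2/(100m)}=m\,2^{bM/5}e^{-mM}=o(1). \]
Fix an outcome in which neither event occurs, and let $j$ be balanced for $Q$. An independent set of
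$B_j[Q]$ has fewer than $M/10$ letters in one of the two parts. It therefore misses more than
$M/4-M/10$ letters of $Q$, and its size is at most $17M/20$.
\end{proof}

Next we find a regular structure inside every large set of words. Fix positive integers $M$ and $w$. A
\emph{tree of height $0$} is a set of $w$ words in $\Sigma^T$, which is also its only \emph{leaf}. A
\emph{tree of height $k\geq 1$} is a union of $M$ trees of height $k-1$, called its \emph{branches}, for
which there are a position $\tau$ and distinct letters $c_1,\dots,c_M$ such that
\begin{itemize}
\item all words in the union agree before position $\tau$, and
\item all words in the $i$th branch have the letter $c_i$ in position $\tau$.
\end{itemize}
Its leaves are the leaves of its branches. We call $\{c_1,\dots,c_M\}$ its top \emph{fork}, and say that
this fork lies above each of its leaves. Thus a tree of height $k$ has $M^k$ leaves, and each leaf has
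$k$ forks above it, counted with multiplicity.

The next lemma is a Sauer--Shelah bound for trees, of the kind studied by Bhaskar~\cite{bhaskar}.

\begin{lemma}\label{lem:tree}
A subset of $\Sigma^T$ which contains no tree of height $k$ has at most $wM^T|\Sigma|^k$ words.
\end{lemma}

\begin{proof}
We use induction on $T$. The cases $T=0$ and $k=0$ are clear. Otherwise, split the set into classes by
the first letter. No class contains a tree of height $k$, and at most $M-1$ classes contain a tree of
height $k-1$. So the number of words is at most
\[ (M-1)\,wM^{T-1}|\Sigma|^k+|\Sigma|\,wM^{T-1}|\Sigma|^{k-1}=wM^T|\Sigma|^k. \qedhere \]
\end{proof}

\subsection{The random overlay}\label{sec:overlay}

Let $B$ be a bipartite graph on $\Sigma$, let $R$ be a graph, and let $\varphi:\Sigma^T\to V(R)$. Define
the graph $H(B,\varphi)$ on $\Sigma^T$ by joining $x$ and $y$ if they are comparable in $<_B$ and
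$\varphi(x)\varphi(y)\in E(R)$. We first bound the probability that a fixed tree is independent in one
such graph. The splitting of the sets $A_p$ in the proof is borrowed from work on independent sets in
categorical products, such as Zhu's~\cite{zhu}.

\begin{lemma}\label{lem:one}
Let $R$ have $w$ vertices and $\alpha(R)\le\lambda^{-k}w$. Fix a tree of height $k$. For each leaf $p$,
let $h(p)$ be the number of forks $Q$ above $p$ with $\alpha(B[Q])\le M/\lambda$. If
$\varphi:\Sigma^T\to V(R)$ is uniformly random, then the tree is independent in $H(B,\varphi)$ with
probability at most
\[ \left(4^{M^k}\lambda^{-\sum_ph(p)}\right)^w. \]
\end{lemma}

\begin{proof}
For words in two different leaves, comparability in $<_B$ depends only on the letters of the two
branches at the fork where the leaves separate. Call two leaves \emph{adjacent} if their words are
comparable. We claim that every set $I$ of pairwise non-adjacent leaves satisfies
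\begin{equation}\label{eq:kraft}
  \sum_{p\in I}\lambda^{h(p)}\le M^k .
\end{equation}
This follows by induction on the height. The branches which meet $I$ correspond to an independent set
of $B[Q]$, where $Q$ is the top fork. If $Q$ is counted by $h$, there are at most $M/\lambda$ such
branches, and each contributes at most $\lambda M^{k-1}$. Otherwise there are at most $M$, and each
contributes at most $M^{k-1}$.

Call a family $(A_p)$ of subsets of $V(R)$, indexed by the leaves, \emph{admissible} if $R$ has no edge
with one end in $A_p$ and the other in $A_{p'}$ whenever $p$ and $p'$ are adjacent. If the tree is
independent in $H(B,\varphi)$, then the images $\varphi(p)$ form an admissible family.

Fix an admissible family. Let $A'_p$ be the set of vertices of $A_p$ which also lie in $A_{p'}$ for some
$p'$ adjacent to $p$. No edge of $R$ joins a vertex of $A'_p$ to a vertex of $A_p$. Hence $A_p'$ is
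independent, and $\lambda^{h(p)}|A'_p|\le w$. Moreover, for each $y\in V(R)$ the leaves $p$ with
$y\in A_p\setminus A'_p$ are pairwise non-adjacent. Summing \eqref{eq:kraft} over $y$, and adding the
contribution of the sets $A'_p$, we obtain
\[ \sum_p\lambda^{h(p)}\frac{|A_p|}{w}\le2M^k. \]
By the inequality of arithmetic and geometric means,
$\prod_p(|A_p|/w)\le2^{M^k}\lambda^{-\sum_ph(p)}$. Each leaf has $w$ words, so the probability that
$\varphi(p)\subseteq A_p$ for all $p$ is the $w$th power of this product. There are at most $2^{wM^k}$
families, and the lemma follows from the union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
If $r$ is bounded by an absolute constant, we can take $H$ to be edgeless and $C$ to be large. So assume
that $r$ is large, and put
\[ m=\lfloor r/28\rfloor,\qquad b=\left\lceil\sqrt{m\log m}\,\right\rceil,\qquad M=100m^2,\qquad
   \Sigma=\{0,1\}^b . \]
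Then $b\le m/20$. Let $B_1,\dots,B_m$ be given by Lemma~\ref{lem:masks}.

It is enough to treat $n=2^{bT}$ with $T$ large. For other $n$, take an induced subgraph of the graph for
the next such value, which is at most $n^2$, and double $C$. Put $k=\lceil20bT/m\rceil$. Let $R$ be the
graph from Theorem~\ref{thm:cover} with $\ell=\lceil k/\gamma\rceil$, and let $w=6^\ell$. Then
$\alpha(R)\le e^{-k}w\le\lambda^{-k}w$. Choose $\varphi_1,\dots,\varphi_m:\Sigma^T\to V(R)$ uniformly and
independently at random, and let
\[ H=H(B_1,\varphi_1)\cup\dots\cup H(B_m,\varphi_m). \]

\textbf{Step 1.} We show that some choice of the maps makes $\alpha(H)$ small. Fix a tree of height $k$,
and let $h_j$ be the function from Lemma~\ref{lem:one} for $B_j$. By Lemma~\ref{lem:masks}, every leaf
$p$ satisfies $\sum_jh_j(p)\ge km/2$. The maps are independent, so the tree is independent in $H$ with
probability at most
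\[ \left(4^m\lambda^{-km/2}\right)^{wM^k}\le\left(4^mn^{-2}\right)^{wM^k}. \]
Here we used $km/2\ge10bT$ and $\lambda^{10}>4$. A tree is determined by a list of its $wM^k$ words, so
there are at most $n^{wM^k}$ trees. Once $n>4^m$, some choice of the maps leaves no tree of height $k$
independent. Fix such a choice.

By Lemma~\ref{lem:tree}, $\alpha(H)\le wM^T2^{bk}$. For $T\ge b$ this gives
\[ \log\alpha(H)=O(k+T\log m+bk)=O\left(T\log m+\frac{b^2T}{m}+b\right)=O(T\log m), \]
with absolute implied constants. Since $\log n=bT\log2$, we get
\[ \frac{\log\alpha(H)}{\log n}=O\left(\frac{\log m}{b}\right)=O\left(\sqrt{\frac{\log r}{r}}\right). \]

\textbf{Step 2.} Let $F$ be a spanning subgraph of $H$. We cover the complement of $F$ by $27m+b\le r$
comparability graphs, none of which contains an edge of $F$.

For $i\in[b]$, let $C_i$ be the bipartite graph formed by the pairs of letters which differ in
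coordinate $i$ and lie in no $B_j$. A pair of words which is comparable in none of the orders $<_{B_j}$
is comparable in some $<_{C_i}$. A pair comparable in some $<_{C_i}$ is comparable in no $<_{B_j}$, so it
is not an edge of $H$. These $b$ orders therefore cover exactly the pairs lying outside all the orders
$<_{B_j}$.

Now fix $j\in[m]$ and $\varepsilon\in\{-1,0,1\}^3$. Write $x<_{j,\varepsilon}y$ if $x<_{B_j}y$,
$xy\notin E(F)$, and
\begin{equation}\label{eq:sign}
  \operatorname{sgn}\big(f_i(\varphi_j(y))-f_i(\varphi_j(x))\big)=\varepsilon_i
  \qquad\text{for }i=1,2,3 .
\end{equation}
These $27m$ relations cover all remaining non-edges of $F$, so it remains to show that they are
transitive.

Suppose that $x<_{j,\varepsilon}z<_{j,\varepsilon}y$. Then $x<_{B_j}y$ and \eqref{eq:sign} holds. Assume
for a contradiction that $xy\in E(F)$. The graphs $B_1,\dots,B_m$ are edge-disjoint, so $xy$ is an edge
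of $H(B_j,\varphi_j)$. Thus $\varphi_j(x)\varphi_j(y)\in E(R)$, which forces $\varepsilon=\pm(1,1,1)$.
But then $\varphi_j(z)$ lies strictly between $\varphi_j(x)$ and $\varphi_j(y)$ in the order $\prec$,
contrary to Theorem~\ref{thm:cover}. Hence $x<_{j,\varepsilon}y$.
\end{proof}

\subsection{The diagonal bounds}\label{sec:diag}

The lexicographic product $G[G']$ has vertex set $V(G)\times V(G')$, with $(x,y)$ adjacent to $(x',y')$
if $xx'\in E(G)$, or if $x=x'$ and $yy'\in E(G')$. Clique and independence numbers are multiplicative
under this product. If $G$ and $G'$ are $r$-unions then so is $G[G']$: put $(x,y)<_j(x',y')$ if
$x<_jx'$, or if $x=x'$ and $y<_jy'$.

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
For (i), apply Theorem~\ref{thm:poly} with $d=1$. The graph $\Gamma$ has $a^{2r-1}$ vertices, and both
$\Gamma$ and its complement $\overline\Gamma$ are $r$-unions. So $\Gamma[\overline\Gamma]$ is an $r$-union
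on $a^{4r-2}$ vertices. Its clique number and its independence number both equal
$\alpha(\Gamma)\omega(\Gamma)=O(a^r\log a)$.

For (ii), we may assume that $r=d(d+1)$. Then $q=a^d$, the graph $\Gamma$ has $a^{d(d+2)}$ vertices, and
both $\alpha(\Gamma)$ and $\omega(\Gamma)$ are $O(a^d\log a)$.

In each case, Bertrand's postulate gives a prime $a$ for which the number of vertices is at least $n$
and is $O(n)$. Take an induced subgraph on $n$ vertices.
\end{proof}

\section{Two constructions}\label{sec:constr}

\subsection{A cover graph with small independence ratio}

Consider the four sets
\[ \mathsf A=\{1\},\qquad\mathsf B=\{2,3\},\qquad\mathsf C=\{1,2\},\qquad\mathsf D=\{3\}. \]
A \emph{symbol} is a pair $(v,u)$, where $v$ is one of these sets and $u\in v$. There are six symbols,
and they are the edges of the path
\begin{equation}\label{eq:path}
  \mathsf A-1-\mathsf C-2-\mathsf B-3-\mathsf D .
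\end{equation}
Call the ordered pairs $(\mathsf A,\mathsf B)$ and $(\mathsf C,\mathsf D)$ \emph{rising}. In a rising
pair, every element of the first set is smaller than every element of the second.

The vertices of $R$ are the sequences $x=((v_1(x),u_1(x)),\dots,(v_\ell(x),u_\ell(x)))$ of $\ell$
symbols. Join $x$ to $y$ if there is a position $\tau$ such that
\begin{equation}\label{eq:edge}
\begin{gathered}
  v_\sigma(x)=v_\sigma(y)\ \text{ for all }\sigma<\tau,\qquad
  u_\sigma(x)=u_\sigma(y)\ \text{ for all }\sigma>\tau,\\
  \text{and }\ (v_\tau(x),v_\tau(y))\ \text{ is rising}.
\end{gathered}
\end{equation}
Let $f_1(x)$ and $f_2(x)$ be the ranks of the word $v_1(x)\cdots v_\ell(x)$ in the lexicographic orders
given by $\mathsf A<\mathsf B<\mathsf C<\mathsf D$ and by $\mathsf C<\mathsf D<\mathsf A<\mathsf B$,
respectively. Let $f_3(x)=\sum_\sigma3^\sigma u_\sigma(x)$. Thus $f_1$ and $f_2$ compare the $v$-words
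from the left, while $f_3$ compares the $u$-words from the right. Theorem~\ref{thm:cover} follows from
the next two lemmas.

\begin{lemma}
If \eqref{eq:edge} holds, then $x\prec y$ and no $z$ satisfies $x\prec z\prec y$.
\end{lemma}

\begin{proof}
Both $f_1$ and $f_2$ increase from one vertex to another exactly when the first difference between their
$v$-words is a rising pair. This is the case for $x$ and $y$. The last difference between their
$u$-words is at $\tau$, where $u_\tau(x)<u_\tau(y)$. So $x\prec y$.

Suppose that $x\prec z\prec y$. Since $f_1(z)$ lies between $f_1(x)$ and $f_1(y)$, the $v$-word of $z$
agrees with those of $x$ and $y$ before position $\tau$. Since $f_3(z)$ lies between $f_3(x)$ and
$f_3(y)$, the $u$-word of $z$ agrees with those of $x$ and $y$ after position $\tau$.

Let $\sigma$ be the first position where the $v$-words of $x$ and $z$ differ, so $\sigma\ge\tau$. The
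pair in this position is rising, so $u_\sigma(x)\ne u_\sigma(z)$, and hence $\sigma\le\tau$. Therefore
$\sigma=\tau$ and $v_\tau(z)\in\{\mathsf B,\mathsf D\}$. The same argument for $z$ and $y$ gives
$v_\tau(z)\in\{\mathsf A,\mathsf C\}$, a contradiction.
\end{proof}

To bound $\alpha(R)$ we apply the chain rule for the Shannon entropy $\mathbb H$ in both directions.
Similar uses of the chain rule are familiar from parallel repetition~\cite{raz}.

\begin{lemma}
There is an absolute constant $\gamma>0$ such that $\alpha(R)\le e^{-\gamma\ell}6^\ell$.
\end{lemma}

\begin{proof}
For a random symbol $(V,U)$ with distribution $\pi$, put
\[ \delta(\pi)=\big(\log2-\mathbb H(V\mid U)\big)+\big(\mathbb E\log|V|-\mathbb H(U\mid V)\big). \]
Each of $1,2,3$ lies in exactly two of the four sets, so both brackets are nonnegative. If
$\delta(\pi)=0$, then each of $U$ and $V$ is uniform among its possible values given the other. The
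support of $\pi$ then contains, along with any edge of the path \eqref{eq:path}, all edges meeting it.
So the support consists of all six symbols.

The distributions under which $V=\mathsf A$ or $V=\mathsf B$ has probability zero form a compact set, and
$\delta$ is continuous and positive on this set. Let $2\gamma>0$ be its minimum there.

Let $I$ be a nonempty independent set of $R$, and let $((V_1,U_1),\dots,(V_\ell,U_\ell))$ be a uniformly
random element of $I$. Put $\Delta=\ell\log6-\log|I|$ and
\[ W_\tau=(V_1,\dots,V_{\tau-1},U_{\tau+1},\dots,U_\ell). \]
First reveal all the $U_\sigma$, and then reveal the $V_\tau$ from left to right. Dropping conditions
cannot decrease entropy, so
\[ \log|I|\le\ell\log3+\sum_\tau\mathbb H(V_\tau\mid U_\tau,W_\tau). \]
Next reveal all the $V_\sigma$, and then reveal the $U_\tau$ from right to left. The numbers $|v|/6$ form
a probability distribution on the four sets, so Gibbs' inequality gives
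$\mathbb H(V_\tau)\le\log6-\mathbb E\log|V_\tau|$. Hence
\[ \log|I|\le\ell\log6-\sum_\tau\mathbb E\log|V_\tau|+\sum_\tau\mathbb H(U_\tau\mid V_\tau,W_\tau). \]
Let $\pi_\tau$ be the conditional distribution of $(V_\tau,U_\tau)$ given $W_\tau$. Adding the two
inequalities yields
\[ 2\Delta\ge\sum_\tau\mathbb E\,\delta(\pi_\tau). \]
Two vertices with the same value of $W_\tau$, and with $v_\tau=\mathsf A$ and $v_\tau=\mathsf B$
respectively, are adjacent by \eqref{eq:edge}. So $\pi_\tau$ always gives probability zero to one of
these two sets, and $\delta(\pi_\tau)\ge2\gamma$. Therefore $\Delta\ge\gamma\ell$.
\end{proof}

\subsection{A graph defined by polynomials}

We now prove Theorem~\ref{thm:poly}. The graph $\Gamma$ records conflicts between partial assignments,
in the manner of Feige, Goldwasser, Lov\'asz, Safra, and Szegedy~\cite{fglss}. For $r=2$ and $d=1$, its
complement is essentially the graph of Kor\'andi and Tomon~\cite{kt}.

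A \emph{cell} is an integer polynomial $P$ of degree at most $d$ whose $d+1$ coefficients lie in $[q]$.
The vertices of $\Gamma$ are the pairs $(P,h)$, where $P$ is a cell and $h$ is a polynomial of degree
less than $d$ over $\mathbb F_a$. There are $q^{d+1}a^d$ vertices. For each cell $P$ and each $j\in[r]$,
choose $\xi_{P,j}\in\mathbb F_a$ uniformly and independently. At position $j\in[r]$, the vertex $(P,h)$
has \emph{value} $P(j)$ and \emph{color} $h(j)+\xi_{P,j}$. Two vertices are adjacent if at some position
they have the same value and different colors.

Fix a linear order on the colors. Put $x<_jy$ if at position $j$ the two vertices have the same value
and $x$ has the smaller color. These $r$ partial orders show that $\Gamma$ is an $r$-union.

\begin{lemma}
$\omega(\Gamma)\le(ra)^d$.
\end{lemma}

\begin{proof}
Let $t_i$ be the largest size of a clique whose members agree, in both value and color, on some set of
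$i$ positions. Two adjacent members of such a clique have the same value at some further position.

If $i=d$, two such vertices have equal values at $d+1$ positions, so they have the same cell. They also
have equal colors at $d$ positions, so they coincide. Thus $t_d=1$.

If $i<d$, fix a member $x$ of the clique. Every member has the same value as $x$ at one of the other
positions. Classifying the members by such a position and by their color there gives
$t_i\le ra\,t_{i+1}$. Hence $\omega(\Gamma)=t_0\le(ra)^d$.
\end{proof}

\begin{lemma}
With positive probability, $\alpha(\Gamma)=O(q\log a)$.
\end{lemma}

\begin{proof}
At most $Kq$ pairs $(j,P(j))$ occur, where $K=(d+1)r^{d+1}$. A \emph{table} assigns a color to each of
these pairs. A vertex \emph{obeys} the table if at every position its color is the one assigned to that
position and its value. For each independent set there is a table obeyed by all its members, and there
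are at most $a^{Kq}$ tables.

Fix a table. Each cell contains at most one vertex obeying it. It contains such a vertex with
probability $a^{d-r}$, independently of the other cells. By the choice of $q$, we have
$q^{d+1}a^{d-r}\le q$. For $t=\lceil(K+8)q\log a\rceil$, the probability that at least $t$ vertices obey
the table is therefore at most
\[ \binom{q^{d+1}}{t}a^{(d-r)t}\le\left(\frac{eq}{t}\right)^t\le e^{-t}<a^{-Kq}. \]
A union bound over the tables completes the proof.
\end{proof}

\begin{lemma}
If $d=1$, then $\overline\Gamma$ is an $r$-union.
\end{lemma}

\begin{proof}
For vertices $x$ and $y$ with cells $P_x$ and $P_y$, write $D=P_y-P_x$. For $i\in[r]$, put $x<'_iy$ if
\begin{itemize}
\item $D(j)<0$ for $1\le j<i$, and $D(j)>0$ for $i<j\le r$, and
\item either $D(i)>0$, or $D(i)=0$ and $x,y$ have the same color at position $i$.
\end{itemize}
Each condition is transitive, and the relation is irreflexive because $r\ge2$. Vertices comparable in
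$<'_i$ are non-adjacent in $\Gamma$.

Conversely, let $x$ and $y$ be distinct and non-adjacent. Distinct vertices with the same cell are
adjacent, so $D$ is a nonzero polynomial of degree at most one. If $D$ is positive on all of $[r]$ or
negative on all of $[r]$, then $x$ and $y$ are comparable in $<'_1$. Otherwise, exchanging $x$ and $y$ if
necessary, $D$ is strictly increasing and there is a first $i\in[r]$ with $D(i)\ge0$. If $D(i)=0$, then
the colors at $i$ agree because $x$ and $y$ are non-adjacent. Hence $x<'_iy$.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

\begin{itemize}
\item When $s\ge r$, the exponent of $\omega_r(s,n)$ lies between $1/r$ and $O(\sqrt{(\log r)/r})$. We do
not know which power of $r$ is correct. In particular, can the hypothesis $r\ge s^2\log s$ in
Corollary~\ref{cor:tight} be weakened to $r\ge s^{1+o(1)}$? The square root in our bound comes from
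balancing two terms in Step~1. The term $(\log m)/b$ accounts for sets of words with little branching at
every position. The term $b/m$ accounts for sets which branch fully at a few positions.

\item Theorem~\ref{thm:main} gives no information for small $r$, so it does not decide the conjecture of
Kor\'andi and Tomon on $\omega_2(3,n)$.

\item We now have $n^{1/4}\le f_3(n)\le n^{3/10+o(1)}$. Kor\'andi and Tomon~\cite{kt} expect that the
lower bound can be raised by a power of $n$. For large $r$, the bound of Dumitrescu and T\'oth is still
the best known, and it remains open whether the factor $\log r$ in its exponent is necessary.
\end{itemize}

\end{document}
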